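\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\el}{\mathrm{ell}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\LCl}{LCl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
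\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ddiv}{div}

\title{The Picard index of a variety with torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a formula for the Picard index of a normal complete variety
with a torus action of complexity one, in every dimension and
characteristic and without assuming rationality. It extends Springer's
formula for rational $\KK^*$-surfaces, with the torsion of one-cycles
in place of the torsion of divisor classes. In characteristic zero, it
also holds for general arrangement varieties and spherical varieties,
but not for all torus actions of complexity two. For rational varieties
with isolated log terminal singularities, we determine the correction
factor without using any group action.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complete variety over an algebraically closed
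field $\KK$. Its \emph{Picard index} is
$\iota_{\Pic}(X):=[\Cl(X):\Pic(X)]$. For a rational projective
$\KK^*$-surface in characteristic zero,
Springer~\cite[Thm.~1.1]{Sp} expressed it through the local class groups:
\begin{equation}\label{eq:springer}
\iota_{\Pic}(X)\ =\ \frac{1}{|\Cl(X)^{\tors}|}\prod_{x\in X}|\Cl(X,x)|.
\end{equation}
He also showed that \eqref{eq:springer} is false for toric threefolds.
We obtain a formula in all dimensions by changing both ingredients.
Let $\LCl(X)\subseteq\prod_x\Cl(X,x)$ consist of the families of
classes that are, near each point, given by a single Weil divisor.
Let $B_1(X)$ be the group of one-cycles modulo algebraic equivalence.

\begin{theorem}\label{thm:main}
Let $X$ be a normal complete variety of finite Picard index with a
torus action of complexity at most one, in any characteristic. Then
$B_1(X)$ is finitely generated and there is an exact sequence
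\[
0\to\Pic(X)\to\Cl(X)\to\LCl(X)\to\Hom(B_1(X)^{\tors},\QQ/\ZZ)\to0.
\]
In particular,
\begin{equation}\label{eq:main}
\iota_{\Pic}(X)\ =\ \frac{|\LCl(X)|}{|B_1(X)^{\tors}|}.
\end{equation}
If $X$ has isolated singularities, the numerator equals
$\prod_{x\in X}|\Cl(X,x)|$.
\end{theorem}

If the Picard index is infinite, then so is $\LCl(X)$. Moreover,
$B_1(X)$ equals the Chow group $A_1(X)$ whenever the latter is finitely
generated; see \cite{FS,No} for finite presentations in the toric and
the rational complexity one case. A rational surface has
$B_1(X)=\Cl(X)$, and we recover \eqref{eq:springer}. In dimension three,
the groups $\Cl(X)$ and $\Cl(X,x)$ do not determine the Picard index,
even for toric varieties with isolated singularities; see
Example~\ref{ex:running}.

The formula reaches beyond complexity one. Call a point of $X$
\emph{toroidal} if it has a Zariski neighborhood with a smooth morphism
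to a toric variety, and \emph{conical} if its local ring is that of the
vertex of a positively graded normal affine algebra. Given a torus
action, call a point \emph{elliptic} if it lies in the closure of the
general orbit.

\begin{theorem}\label{thm:higher}
In characteristic zero, the conclusions of Theorem~\ref{thm:main} hold
for a normal complete $\QQ$-factorial variety $X$ in each of these cases:
\begin{enumerate}[\normalfont(i)]
\item $X$ is stably rational and has a torus action, possibly trivial,
whose non-elliptic points are toroidal apart from finitely many conical ones;
\item $X$ is a projective general arrangement variety in the sense
of~\cite{HHW}, of arbitrary complexity;
\item $X$ is spherical.
\end{enumerate}
\end{theorem}

Some hypothesis is needed: \eqref{eq:main} fails for rational varieties
with a torus action of complexity two in every dimension at least
three; see Example~\ref{ex:sharp}. Our last result describes this failure
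for log terminal varieties. Given a resolution of an isolated
$\QQ$-factorial singularity $x$, let $d(x)$ be the absolute value of the
determinant of the intersection pairing between the exceptional
divisors over $x$ and the numerical classes of one-cycles over $x$.

\begin{theorem}\label{thm:klt}
Let $X$ be a stably rational, $\QQ$-factorial, log terminal projective
variety in characteristic zero. Then $\iota_{\Pic}(X)$ is an integer
multiple of the right hand side of \eqref{eq:main}. If the
singularities are isolated, then
\[
\iota_{\Pic}(X)\ =\ \frac{1}{|B_1(X)^{\tors}|}
\prod_{x\in X^{\mathrm{sing}}}d(x),
\]
and \eqref{eq:main} holds if and only if $d(x)=|\Cl(X,x)|$ at every
singular point.
\end{theorem}

We turn to related work. The cokernel of $\Cl(X)\to\LCl(X)$ is the
Zariski cohomology group $H^2(X,\OO^*)$. For toric varieties it was
described through the fan by DeMeyer, Ford and Miranda~\cite{DFM};
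see Jordan~\cite{Jo} for the closely related computation of
integral cohomology in low degrees. For rational surfaces with rational
singularities, Bright~\cite{Br} and Karmazyn, Kuznetsov and
Shinder~\cite{KKS} relate the Brauer group to $\Cl(X)^{\tors}$. The
surface case of Theorem~\ref{thm:klt} is a reformulation of their results.
So and Song~\cite{SS} express the Picard index of a toric surface
with torsion-free class group as a determinant. The Kronecker duality
of \cite{FMSS}, see \cite{Bo} for complexity one, concerns
$\Hom(A_1(X),\ZZ)$, which does not see the torsion needed here.

The plan of the proof is to establish a duality with coefficients in
$\ZZ/n\ZZ$. We show that the degree map
\[
H^1(X,\OO^*/\OO^{*n})\ \to\ \Hom(B_1(X),\ZZ/n\ZZ)
\]
is bijective. On a resolution $Y$ this follows from birational
invariance, and the task is to descend to $X$. At toroidal points, descent
is a local matter. Along elliptic orbits, the singularities need not be
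rational and local equations need not glue a priori. We show that
they do by applying the duality to the fixed components of
one-parameter subgroups on~$Y$.

Section~\ref{sec:local} introduces the degree map, and
Section~\ref{sec:unimodular} the local condition used for descent.
Elliptic orbits are the subject of Section~\ref{sec:elliptic}. The
duality is proved in Section~\ref{sec:duality} and applied in
Section~\ref{sec:proofs}.

\tableofcontents

\section{Local divisor classes and one-cycles}\label{sec:local}

Here we express the Picard index through a cohomology group and pair
that group with curves. Varieties are irreducible, points are closed,
and sheaves are taken in the Zariski topology. We assume $\dim X>0$.
A \emph{resolution} of a complete variety is a birational morphism onto
it from a smooth projective variety. For an abelian group $A$, we write
$A[n]$ and $A/n$ for the kernel and cokernel of multiplication by~$n$.

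\begin{construction}\label{cns:Q}
On a normal variety $X$, let $\DD\subseteq\mathcal W$ be the sheaves of
Cartier and of Weil divisors. The quotient $\mathcal W/\DD$ has stalks
$\Cl(X,x)$ and global sections $\LCl(X)$. As $\mathcal W$ is flasque,
we have an exact sequence
\[
0\to\Pic(X)\to\Cl(X)\to\LCl(X)\to Q(X)\to0,
\]
where $Q(X):=H^1(X,\DD)=H^2(X,\OO^*)$. Each $\Cl(X,x)$ is a quotient of
$\Cl(X)/\Pic(X)$. Thus, if $\iota_{\Pic}(X)$ is finite, it annihilates
$\LCl(X)$, and $Q(X)$ is a torsion group.
\end{construction}

\begin{example}\label{ex:running}
Consider the toric threefold $(\PP^1)^3/\{\pm1\}$, given by the eight
octants in the lattice $\ZZ^3+\ZZ\cdot\frac12(1,1,1)$. Its singular
points are indexed by $\varepsilon\in\mathbb F_2^3$ and have local class
group $\ZZ/2$. The local classes of the six invariant prime divisors are the
functions $\varepsilon_i$ and $1+\varepsilon_i$. For
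$\emptyset\ne S\subseteq\mathbb F_2^3$, let $X_S$ arise by blowing up the
singular points outside $S$, which resolves them. Then
$\LCl(X_S)=\mathbb F_2^S$, and the image of $\Cl(X_S)$ consists of the
restrictions of affine functions.

If $|S|=4$, then $\Cl(X_S)\cong\ZZ^7$ and $X_S$ has four singular points,
all of type $\frac12(1,1,1)$. The Picard index is $8$ if $S$ is an affine
plane and $16$ otherwise.
\end{example}

For a variety $V$ and $n\ge1$, we define contravariant functors by
\[
E_n(V):=H^0(V,\OO^*/\OO^{*n}),\qquad \Pic_n(V):=H^1(V,\OO^*/\OO^{*n}).
\]
We call $f\in\KK(V)^*$ an \emph{$n$-unit at $z$} if
$f\in\OO_{V,z}^*\cdot\KK(V)^{*n}$.

\begin{lemma}\label{lem:picn}
Let $V$ be a normal variety.
\begin{enumerate}[\normalfont(i)]
\item $E_n(V)\subseteq\KK(V)^*/\KK(V)^{*n}$ is given by the functions
that are $n$-units everywhere. The group $\Pic_n(V)$ is the quotient of
$H^0(V,\DD/n)$ by the image of $\KK(V)^*$. So its elements are
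represented by open covers $(V_i)$ and rational functions $f_i$ with
$f_i/f_j\in E_n(V_i\cap V_j)$.
\item There is an exact sequence $0\to\Pic(V)/n\to\Pic_n(V)\to Q(V)[n]\to0$.
\item Let $V$ be smooth. Then $\Pic_n(V)=\Pic(V)/n$. Pullback to a locally
trivial bundle of affine spaces over $V$ is bijective on $E_n$. If $V$ is
complete and $\Pic(V)$ is torsion-free, then $E_n(V)$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\DD$ is torsion-free. Hence
$1\to\OO^*\to\KK(V)^*\to\DD\to0$ remains exact modulo $n$. The middle
term is flasque, which gives (i). The cohomology sequence of
multiplication by $n$ on $\DD$ gives (ii). For smooth $V$ we have
$Q(V)=0$. Taking $n$-th powers on the torsion-free sheaf $\OO^*/\KK^*$
yields a functorial exact sequence
\[
1\to\OO(V)^*/\OO(V)^{*n}\to E_n(V)\to\Pic(V)[n]\to0,
\]
from which the rest of (iii) follows.
\end{proof}

\begin{construction}\label{cns:kappa}
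Let $X$ be complete and $\xi\in\Pic_n(X)$. The pullback of $\xi$ to the
normalization $\tilde\Gamma$ of a curve $\Gamma\subseteq X$ lies in
$\Pic(\tilde\Gamma)/n$ and so has a degree $\xi\cdot\Gamma\in\ZZ/n$.
This pairing satisfies the projection formula. Algebraic equivalence is
generated by the pushforwards of differences of two fibers of $V\to C$,
where $V$ is a smooth projective surface mapping to $X$ and $C$ is a
smooth curve. On $V$, the class $\xi$ comes from a line bundle, so both
fibers have the same degree. We obtain the \emph{degree map}
\[
\kappa_n\colon\Pic_n(X)\ \to\ \Hom(B_1(X),\ZZ/n).
\]
\end{construction}

\section{Unimodular points}\label{sec:unimodular}

We now ask when the divisibility of a line bundle can be read off from
its degrees, both globally and near a fiber of a resolution.

\begin{definition}
Let $p\colon Y\to S$ be a proper morphism with $Y$ smooth, and let $s\in S$.
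Set $\Pic(Y,s):=\varinjlim\Pic(p^{-1}(U))$, where $U$ runs through the
open neighborhoods of $s$. For $n\ge0$, we say that
\emph{$(\mathrm D_n)$ holds at $s$} if every class of $\Pic(Y,s)$ whose
degrees on all curves of $p^{-1}(s)$ lie in $n\ZZ$ belongs to $n\Pic(Y,s)$.
\end{definition}

Note that $\Pic(Y)\to\Pic(Y,s)$ is onto, and that $(\mathrm D_0)$ makes
$\Pic(Y,s)$ torsion-free. The next proof is a relative version of the
usual argument with correspondences, see \cite[Ex.~16.1.11]{Fu}.
Birational invariants of this kind for one-cycles appear in~\cite{SV}.

\begin{lemma}\label{lem:invariance}
Let $Y$ and $Y'$ be smooth varieties, proper and birational over $S$.
\begin{enumerate}[\normalfont(i)]
\item If $(\mathrm D_n)$ holds at $s$ for $Y'$, then it does for $Y$.
\item Let $S$ be a point and $Y,Y'$ be projective. If numerical and
algebraic equivalence of one-cycles agree on $Y'$, then they do on $Y$.
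\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\subseteq Y\times_SY'$ be the closure of the graph of the birational
map. Refined intersection~\cite[Ch.~8, 16]{Fu} defines the composition
$G^t\circ G$ as a cycle class on $Y\times_SY$. Over a dense open subset
of the first factor, it is the diagonal. So
\[
[\Delta_Y]\ =\ G^t\circ G+\textstyle\sum_j c_j[Z_j],
\]
with subvarieties $Z_j\subseteq Y\times_SY$ of dimension $\dim Y$ whose
first projections $H_j$ differ from $Y$. If $H_j$ is a divisor, let
$\gamma_j$ be the one-cycle on $Y$ given by a general fiber of
$Z_j\to H_j$. The sums below run over these $j$.

For $L\in\Pic(Y)$ we obtain
$L=G^*G_*L+\sum c_j(L\cdot\gamma_j)H_j$. Assume that the degrees of $L$
over $s$ lie in $n\ZZ$. For a curve $\gamma'\subseteq Y'$ over $s$, the
refined class $G^*\gamma'$ is supported over $s$, and
$G_*L\cdot\gamma'=L\cdot G^*\gamma'$. Hence $G_*L\in n\Pic(Y',s)$, and
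so $G^*G_*L\in n\Pic(Y,s)$. If $H_j$ misses the fiber over $s$, it vanishes
in $\Pic(Y,s)$. Otherwise $\gamma_j$ specializes to a one-cycle over $s$,
and $L\cdot\gamma_j\in n\ZZ$. This shows (i).

In (ii), we may move a one-cycle $\gamma$ so that it misses the $H_j$ of
codimension at least two and meets the others properly, at points over
which $Z_j\to H_j$ is flat. This gives
$\gamma=G^*G_*\gamma+\sum c_j(H_j\cdot\gamma)\gamma_j$ in $B_1(Y)$. If
$\gamma$ is numerically trivial, so is $G_*\gamma$, and all terms on the
right vanish.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $Y$ be smooth, projective and stably birational to a curve. Then
$B_1(Y)$ is the lattice of numerical classes of one-cycles,
$\Pic(Y)\to\Hom(B_1(Y),\ZZ)$ is onto, and
$\Pic(Y)/n\cong\Hom(B_1(Y),\ZZ/n)$ for all $n\ge1$. If $Y$ is stably
rational, then $\Pic(Y)\cong\Hom(B_1(Y),\ZZ)$.
\end{corollary}

\begin{proof}
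Take $S$ to be a point. For a smooth projective curve $C$, the product
$C\times\PP^b$ has the property in Lemma~\ref{lem:invariance}~(ii) and
satisfies $(\mathrm D_n)$ for $n\ge1$, and also for $n=0$ if $C=\PP^1$.
These properties pass to a suitable $Y\times\PP^a$ and then to $Y$.
In particular, the image of $\Pic(Y)$ has finite index in
$\Hom(B_1(Y),\ZZ)$. If $L$ induces $n\varphi$ with $n\geq 1$, then $L=nL'$ by
$(\mathrm D_n)$, and $L'$ induces $\varphi$. This gives the surjectivity
statements. The injectivity statements are the conditions $(\mathrm D_n)$.
\end{proof}

\begin{definition}
A point $x$ of a normal variety is \emph{unimodular} if there is a proper
birational morphism from a smooth variety onto a neighborhood of $x$
satisfying $(\mathrm D_n)$ at $x$ for all $n\ge0$. By
Lemma~\ref{lem:invariance}, every such morphism then does.
\end{definition}

\begin{proposition}\label{prp:toroidal}
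A toroidal point $x\in X$ is unimodular. For any resolution $Y\to X$,
each curve through $x$ is the birational image of a curve in $Y$.
\end{proposition}

\begin{proof}
After splitting off a torus factor, we have a smooth morphism $U\to Z$
from a neighborhood of $x$ to the affine toric variety of a
full-dimensional cone $\tau$, sending $x$ to the fixed point. Choose a
toric desingularization $Z'\to Z$ and set $Y':=U\times_ZZ'$.

The group $\Cl(X,x)$ is generated by the pullbacks of the invariant
divisors of $Z$. Indeed, the class group of a log regular local ring is
that of its monoid~\cite[Main Thm.~B]{Is}. So $\Pic(Y',x)$ is generated by
divisors lying over the toric boundary of $Z'$. The preimage in $Y'$ of
an invariant prime divisor of $Z'$ is smooth and has connected
intersection with the fiber over $x$. Only one of its components meets
that fiber. Hence every class in $\Pic(Y',x)$ is the pullback of an
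invariant divisor $D$ on $Z'$.

Let $\chi^{m_\delta}$ be the equation of $D$ on the chart of a maximal cone
$\delta$. A wall $\omega=\delta\cap\delta'$ defines a complete curve
$\Gamma_\omega$ over the fixed point, and $m_\delta-m_{\delta'}$ is
$D\cdot\Gamma_\omega$ times a primitive vector of $\omega^\perp$. As $\tau$
is convex, any two maximal cones are connected through walls. If all
$D\cdot\Gamma_\omega$ lie in $n\ZZ$, the $m_\delta$ are therefore
congruent modulo $n$, and $D-\ddiv(\chi^{m_\delta})$ is $n$ times a divisor.
This proves $(\mathrm D_n)$.

Every orbit of $Z$ is the isomorphic image of an orbit of $Z'$. Thus the
generic point of a curve meeting $U$ lifts to $Y'$ with the same residue
field. The regular local ring of that lift is dominated by a valuation
ring with the same residue field. Its center on $Y$ is the required curve.
\end{proof}

\section{Elliptic orbits}\label{sec:elliptic}

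In this section, a torus $T$ acts on the normal complete variety $X$.
By~\cite{Su}, invariant affine open sets cover $X$. A point $z$ is
elliptic if $z\in\overline{Ty}$ for all $y$ in some dense open subset.
We write $X^{\el}$ for the set of elliptic points.

\begin{lemma}\label{lem:elliptic}
The set $X^{\el}$ is closed and consists of finitely many orbits. For each
such orbit $O$, the closure $\overline O$ is a complete toric variety and
\[
U_O\ :=\ \{y\in X;\ O\subseteq\overline{Ty}\}
\]
is open and affine. There is a one-parameter subgroup $\lambda_O$ of $T$
which grades $\OO(U_O)$ non-negatively and has the fixed point set $O$ in $U_O$.
\end{lemma}

\begin{proof}
Take an invariant affine open $U\supseteq O$ and a homogeneous
$f\in\OO(U)$ such that $O$ is a closed subset of $U_f$. As $O$ is
elliptic, $\OO(U_f)^T=\KK$. So $O$ is the only closed orbit of $U_f$,
and $U_f=U_O$. Nonzero homogeneous functions with degree in the lineality
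space of the weight cone of $\OO(U_O)$ are units, unique up to scalars in
each degree. Choose $\lambda_O$ to be zero on this space and positive on
the rest of the cone. Its fixed point set in $U_O$ is a closed orbit,
hence equals $O$.

The subalgebra $\OO(U)$ is non-negatively graded too, and
$\overline O\cap U=\Spec\OO(U)_0$. This variety is normal, and it is
determined by a face of the weight cone of $\OO(U)$. So there are only
finitely many elliptic orbits. Clearly $\overline O\subseteq X^{\el}$.
\end{proof}

For the rest of the section, let $X$ be stably rational and
$\pi\colon Y\to X$ be an equivariant resolution. Set
$W_O:=\pi^{-1}(U_O)$. For a fixed point $O=\{x\}$, we write $U_x$, $W_x$
and $\lambda_x$.

\begin{remark}\label{rem:BB}
We recall the decomposition of~\cite{BB} for a $\KK^*$-action on a smooth
projective variety $Y$. The components $F_i$ of the fixed point set are
smooth. The \emph{cell} $Y_i=\{y;\ \lim_{t\to0}ty\in F_i\}$ is locally closed
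and a locally trivial bundle of affine spaces over $F_i$. Along $F_i$, its
fibers are tangent to the positive weight spaces. The analogous statement
holds for $t\to\infty$. Exactly one cell is open. We call its base the
\emph{source}; it is stably birational to $Y$.

Embed $Y$ equivariantly into a projective space, and let $\mu(y)$ be the
least weight of a nonzero component of a vector representing $y$. Then
$\mu$ takes a constant value $\mu_i$ on $Y_i$, and
$\mu(y)<\mu(\lim_{t\to\infty}ty)$ unless $y$ is fixed. On $\overline{Y_i}$
we have $\mu\ge\mu_i$, with equality only on $Y_i$. Indeed, the locus of
equality is irreducible, and the limit map is a morphism on it.
\end{remark}

\begin{proposition}\label{prp:fixed}
Let $x$ be an elliptic fixed point and $n\ge0$. If the degrees of
$L\in\Pic(W_x)$ on all curves in $\pi^{-1}(x)$ lie in $n\ZZ$, then
$L\in n\Pic(W_x)$. In particular, $x$ is unimodular.
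\end{proposition}

\begin{proof}
For the action of $\lambda_x$, the set $W_x$ is the union of the cells
$Y_i$ with $F_i\subseteq\pi^{-1}(x)$. Among these, let $Y_0$ be the open
cell and $Y_1,\dots,Y_k$ those of codimension one, where
$\mu_1\le\dots\le\mu_k$. The source $F_0$ is stably rational, and
$\Pic(Y_0)=\Pic(F_0)$. Corollary~\ref{cor:smooth} gives
$L|_{Y_0}\in n\Pic(Y_0)$. So we may assume that $L$ is the class of
$\sum_{j=1}^ka_j\overline{Y_j}$.

For $1\le i\le k$, pick $y_i\in F_i$. The negative weight space at $y_i$ is a
line. So there is an orbit with limit $y_i$ for $t\to\infty$ whose closure
$\Gamma_i$ is transversal to $Y_i$ at $y_i$. The image of this orbit in
the affine variety $U_x$ has both limits there, hence
$\pi(\Gamma_i)=\{x\}$. On $\Gamma_i\setminus\{y_i\}$ we have $\mu<\mu_i$.
Remark~\ref{rem:BB} now gives $\Gamma_i\cdot\overline{Y_i}=1$ and
$\Gamma_i\cap\overline{Y_j}=\emptyset$ for $j>i$. By induction on $i$, the
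conditions $L\cdot\Gamma_i\in n\ZZ$ imply $a_i\in n\ZZ$.
\end{proof}

\begin{corollary}\label{cor:conical}
In characteristic zero, a conical point of a normal stably rational
variety is unimodular.
\end{corollary}

\begin{proof}
Let $A$ be the graded algebra in question. Its vertex is an elliptic
fixed point of the normal, stably rational $\KK^*$-variety $\Proj A[t]$.
Apply Proposition~\ref{prp:fixed} to an equivariant resolution of that variety.
\end{proof}

We come to the gluing statement. Let $O$ be a one-dimensional elliptic
orbit, with closure $\Gamma=O\cup\{x,x'\}\cong\PP^1$. Then
$U_O\subseteq U_x\cap U_{x'}$. Since $\OO(U_O)_0\cong\OO(O)$, there is a
unit $u$ on $U_O$ whose restriction to $\Gamma$ has divisor $x-x'$.

\begin{proposition}\label{prp:glue}
Let $n\ge1$ and $\varphi\in\Hom(B_1(X),\ZZ/n)$. Let $D$ be a divisor on $Y$
with $D\cdot\gamma\equiv\varphi(\pi_*\gamma)$ for all curves $\gamma$.
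Assume $D\equiv\ddiv(f)$ on $W_x$ and $D\equiv\ddiv(f')$ on $W_{x'}$,
all congruences being modulo $n$. Then
\[
f/f'\ =\ u^{\varphi(\Gamma)}\quad\text{in }\KK(X)^*/\KK(X)^{*n}.
\]
\end{proposition}

\begin{proof}
Set $g:=(f/f')u^{-\varphi(\Gamma)}\in E_n(W_O)$. Let $F\subseteq Y$ be the
source for $\lambda_O$. It is smooth, projective, stably rational and
$T$-invariant. The open subset $F_O:=F\cap W_O$ is non-empty and maps to
$O$, so $\pi(F)=\Gamma$. Thus $F$ is covered by $F_x:=F\cap W_x$ and
$F_{x'}:=F\cap W_{x'}$, which intersect in $F_O$.

For this cover, $g|_{F_O}$ is a \v Cech cocycle representing
\[
D|_F-\varphi(\Gamma)\,(\pi|_F)^*\OO_\Gamma(1)\ \in\ \Pic_n(F)\ =\ \Pic(F)/n.
\]
By the assumption on $D$, this class has degree zero on every curve of
$F$. By Corollary~\ref{cor:smooth}, it vanishes. So $g|_{F_O}=h/h'$ with
$h\in E_n(F_x)$ and $h'\in E_n(F_{x'})$.

Now let $\lambda_x$ act on $F$. Its source lies over $x$, so its open cell
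lies in $F_x$. That source is again stably rational. By
Corollary~\ref{cor:smooth} and Lemma~\ref{lem:picn}~(iii), the group
$E_n$ of the open cell is trivial, and hence so is its subgroup
$E_n(F_x)$. The same holds for $x'$. We conclude $g|_{F_O}=1$.

Finally, let $V$ be the part over $F_O$ of the open $\lambda_O$-cell of $Y$.
It is open in $W_O$, and restriction $E_n(V)\to E_n(F_O)$ is bijective
by Lemma~\ref{lem:picn}~(iii). So $g$ is trivial in
$E_n(V)\subseteq\KK(X)^*/\KK(X)^{*n}$.
\end{proof}

\section{The duality theorem}\label{sec:duality}

We combine the preceding results into one statement, from which all three
theorems of the introduction will follow. The torus $T$ may be trivial,
in which case $X^{\el}$ is empty.

\begin{theorem}\label{thm:duality}
Let $\pi\colon Y\to X$ be an equivariant resolution of a normal complete
$T$-variety. Let $X$ be stably rational, or stably birational to a
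curve with $X^{\el}=\emptyset$. Assume that
\begin{enumerate}[\normalfont(a)]
\item $(\mathrm D_0)$ holds at every non-elliptic point,
\item every curve not contained in $X^{\el}$ is the birational image of a
curve in $Y$.
\end{enumerate}
Then $B_1(X)$ is finitely generated, and $Q(X)^{\tors}$ embeds into
$\Hom(B_1(X)^{\tors},\QQ/\ZZ)$. The embedding is an isomorphism if moreover
\begin{enumerate}
\item[\normalfont(c)] for all $n\ge1$, every divisor on $Y$ whose degrees
on all curves contracted by $\pi$ lie in $n\ZZ$ has its class in
$n\Pic(Y,z)$ for every non-elliptic $z$.
\end{enumerate}
Conditions {\rm(a)} and {\rm(c)} hold if all non-elliptic points are unimodular.
\end{theorem}

\begin{proof}
The last sentence is clear. One-cycles on a toric variety are generated
by the invariant curves. By (b) and Lemma~\ref{lem:elliptic}, $B_1(X)$ is
thus generated by $\pi_*B_1(Y)$ and the closures of the one-dimensional
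elliptic orbits. In particular, it is finitely generated. Note also that
the sets $U_x$, for the elliptic fixed points $x$, cover $X^{\el}$.

We will use the following observation. Suppose $\ddiv_Y(f)=nD'$ near
$\pi^{-1}(z)$. Since $\pi_*\OO_Y^*=\OO_X^*$, we have
\begin{equation}\label{eq:unit}
f\text{ is an $n$-unit at }z\iff[D']=0\text{ in }\Pic(Y,z).
\end{equation}
The class $[D']$ is $n$-torsion. So both sides hold if $z$ is non-elliptic,
by (a), or an elliptic fixed point, by Proposition~\ref{prp:fixed}.

\emph{Step 1: $\Pic(X)\to\Hom(B_1(X),\ZZ)$ is onto.}
Given $\varphi$, Corollary~\ref{cor:smooth} provides $L\in\Pic(Y)$ inducing
$\varphi\circ\pi_*$. By (a) and Proposition~\ref{prp:fixed}, $L$ is trivial
locally over $X$. So $L=\pi^*L'$. Every curve of $X$ has a positive multiple in
the image of $\pi_*$, hence $L'$ induces $\varphi$.

\emph{Step 2: $\kappa_n$ is injective.}
Let $\xi\in\ker(\kappa_n)$ be represented by $(V_i,f_i)$.
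Corollary~\ref{cor:smooth} gives $\pi^*\xi=0$. After dividing all $f_i$ by one
rational function, we have $\ddiv_Y(f_i)=nD_i$ on $\pi^{-1}(V_i)$, with
divisors $D_i$ on $Y$. Let $V\subseteq X$ be the open set on which the
section $(V_i,f_i)$ of $\DD/n$ vanishes. By \eqref{eq:unit}, it contains
all non-elliptic points and all elliptic fixed points.

Let $z\in V_i$ be elliptic. Then $V$ contains a fixed point of
$\overline{Tz}$ and so meets $Tz$. As $Tz$ is irreducible, there is a point
$z'\in Tz\cap V\cap V_i$. We have $[D_i]=0$ in $\Pic(Y,z')$. Since $T$ acts
trivially on $\Pic(Y)$, the same holds in $\Pic(Y,z)$. So $z\in V$, and $\xi=0$.

\emph{Step 3: Under {\rm(c)}, $\kappa_n$ is onto.}
Given $\varphi\in\Hom(B_1(X),\ZZ/n)$, choose a divisor $D$ on $Y$ inducing
$\varphi\circ\pi_*$. By (c), each non-elliptic point $z$ has a
neighborhood $V_z\subseteq X\setminus X^{\el}$ and a function $f_z$ with
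$D\equiv\ddiv_Y(f_z)$ modulo $n$ over $V_z$. For an elliptic fixed point $x$,
Proposition~\ref{prp:fixed} gives such a function $f_x$ over $V_x:=U_x$.
These sets cover $X$. We claim that the quotients of these functions are
$n$-units on the overlaps.

At non-elliptic points, this is \eqref{eq:unit}. Let
$z\in U_x\cap U_{x'}$ be elliptic. Then $x$ and $x'$ are fixed points of
the complete toric variety $\overline{Tz}$. They are joined by a chain of
closures of one-dimensional orbits $O_1,\dots,O_l\subseteq\overline{Tz}$.
By Proposition~\ref{prp:glue}, $f_x/f_{x'}$ is, up to an $n$-th power, a
product of units of the sets $U_{O_j}$. All of these contain $z$, which
proves the claim.

We obtain $\xi\in\Pic_n(X)$ with $\pi^*\xi=[D]$. So $\kappa_n(\xi)$ and
$\varphi$ agree on $\pi_*B_1(Y)$. On the closure $\Gamma$ of a
one-dimensional elliptic orbit, $\xi$ has the cocycle $u^{\varphi(\Gamma)}$
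by Proposition~\ref{prp:glue}, and hence the degree $\varphi(\Gamma)$.
This shows $\kappa_n(\xi)=\varphi$.

\emph{Step 4: Conclusion.}
By Step~1, $\kappa_n$ maps $\Pic(X)/n$ onto the group of homomorphisms that
vanish on $B_1(X)^{\tors}$. By Lemma~\ref{lem:picn}~(ii), it induces a map
\[
Q(X)[n]\ \to\ \Hom(B_1(X)^{\tors},\ZZ/n).
\]
This map is injective by Step~2, and bijective under (c) by Step~3. In
particular, $m:=|B_1(X)^{\tors}|$ annihilates every $Q(X)[n]$. Taking $n=m$
finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} to \ref{thm:klt} and examples}
\label{sec:proofs}

By Construction~\ref{cns:Q}, the first two theorems follow once the
hypotheses of Theorem~\ref{thm:duality} are verified. In characteristic
zero, equivariant resolutions always exist. Moreover, a stably rational
variety has finitely generated class group, so its Picard index is
finite if it is $\QQ$-factorial.

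\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the action is faithful of complexity exactly one.
Then $\KK(X)^T=\KK(C)$ for a smooth projective curve $C$, and $X$ contains an
open set $C^0\times T$ with $C^0\subseteq C$ open. The homogeneous rational
functions are the $f\chi^m$ with $f\in\KK(C)$ and $m$ in the character
lattice $M$.

We first show that a non-elliptic point $z$ is toroidal, following
\cite[IV.1]{KKMS}. Choose an invariant affine neighborhood $U$ in which
$Tz$ is closed. Then $\OO(U)^T\ne\KK$, as otherwise $z$ would be elliptic.
So $\OO(U)^T=\OO(C')$ with $C'\subseteq C$ open and affine. Let $t$ be a local
parameter at the image $P\in C'$ of $z$, and let $f_i\chi^{m_i}$ generate
$\OO(U)$. Shrink $C'$ around $P$, and $U$ accordingly, so that
$t\colon C'\to\mathbb A^1$ is \'etale with the single zero $P$ and each $f_i$ is a
unit times $t^{a_i}$. Let $S\subseteq\ZZ\oplus M$ be the saturated monoid
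generated by $(1,0)$ and the $(a_i,m_i)$. By normality, we have a surjection
\[
\OO(C')\otimes_{\KK[t]}\KK[S]\ \to\ \OO(U).
\]
It is injective after inverting $t$, and by flatness $t$ is not a zero
divisor on the left. So it is an isomorphism, and $U$ is \'etale over
$\Spec\KK[S]$.

Next, $X$ has an equivariant resolution in any characteristic. By the
equivariant Chow lemma~\cite{Su}, it is dominated by a normal projective
birational $T$-variety, which we may assume to map to $C$. This variety
is a toroidal embedding without self-intersection~\cite[IV.1]{KKMS}, and a
regular projective subdivision resolves it equivariantly~\cite[II.2]{KKMS}.

Suppose there is an elliptic orbit $O$. An invariant Cartier divisor
on $U_O$ has a homogeneous equation on an invariant neighborhood of $O$,
and the only such neighborhood is $U_O$. So $\Pic(U_O)=0$, and $\Cl(U_O)$ is
a quotient of the finite group $\Cl(X)/\Pic(X)$. Then $\Cl(C^0)$ is finite
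for small $C^0$. This forces $C\cong\PP^1$, so $X$ is rational.

In any case, $X$ is stably birational to $C$.
Proposition~\ref{prp:toroidal} gives (a), (b) and (c).
\end{proof}

\begin{lemma}\label{lem:klt}
In characteristic zero, any resolution of a complete $\QQ$-factorial log
terminal variety satisfies conditions {\rm(a)} and {\rm(b)} of
Theorem~\ref{thm:duality}, with $T$ trivial.
\end{lemma}

\begin{proof}
We use two results on a resolution $\pi$ of log terminal singularities,
which extend from $\mathbb C$ to $\KK$ by the Lefschetz principle. First,
$\pi$ has a section over the generic point of every curve~\cite{HM}. This is (b).
Second, every finite \'etale cover of $\pi^{-1}(U)$, for $U\subseteq X$ open,
comes from $U$~\cite{Ta}. Hence torsion line bundles on $\pi^{-1}(U)$
come from $U$, and $\Pic(Y,z)$ is torsion-free.

Let $L\in\Pic(Y,z)$ have degree zero on all curves over $z$. By
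$\QQ$-factoriality, a positive multiple of $L$ is represented by an
exceptional divisor. By specialization, this divisor is numerically
trivial over $\Spec\OO_{X,z}$. By the negativity lemma, it vanishes near
$\pi^{-1}(z)$. So $L=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
In case (i), the non-elliptic points are unimodular by
Proposition~\ref{prp:toroidal} and Corollary~\ref{cor:conical}. A curve not
contained in $X^{\el}$ has a toroidal point, which gives (b).

We reduce (ii) to (i). By \cite{HHW}, $X$ is the closure of
$(B\cap\TT^r)\times T$ in a toric variety $Z$ with torus $\TT^r\times T$.
Here $B\subseteq\PP^r$ is a linear subspace transversal to the coordinate
subspaces, and each ray of the fan of $Z$ projects to zero or onto a ray
of the fan of $\PP^r$. Let $z\in X$ lie in the orbit of the cone $\tau$.

If $\tau$ projects onto $\QQ^r$, then $T$ acts transitively on that orbit,
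and the relative interior of $\tau$ contains a one-parameter subgroup of
$T$. So $z$ is elliptic. Otherwise we may assume that $\tau$ projects onto
the cone spanned by $e_1,\dots,e_k$. Its chart has the form
$Z'\times\TT^{r-k}$ with $Z'$ toric, and maps to
$\mathbb A^k\times\TT^{r-k}\subseteq\PP^r$. The preimage of $B$ is
$Z'\times_{\mathbb A^k}B'$, where $B':=B\cap(\mathbb A^k\times\TT^{r-k})$. By
transversality, $B'\to\mathbb A^k$ is smooth over the origin. So this preimage is
smooth over $Z'$ near $z$, and therefore coincides with $X$ there. Thus $z$
is toroidal.

In case (iii), let $G$ be the acting connected reductive group. Take $\pi$ to
be $G$-equivariant and $T$ trivial. A $\QQ$-factorial spherical variety is
rational and log terminal, see \cite[Sec.~5]{Pa}, so Lemma~\ref{lem:klt} gives
(a) and (b). By the local structure theorem~\cite{BLV}, each closed orbit
has a point $(0,s)$ in an open subset $\mathbb A^k\times S$ of $X$, where $S$ is an
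affine spherical variety under a Levi subgroup and $s$ is a fixed point.
Such an $S$ has a positive grading with vertex $s$
\cite[Prop.~2.2.6]{Sa}. So $(0,s)$ is conical, hence unimodular. For a
divisor $D$ as in (c), the set of all $z$ with $[D]\in n\Pic(Y,z)$ is open
and meets every closed orbit. It is $G$-invariant, because $G$ acts
trivially on $\Pic(Y)$. So it equals $X$, and (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:klt}]
By Lemma~\ref{lem:klt} and Theorem~\ref{thm:duality}, $|Q(X)|$ divides
$|B_1(X)^{\tors}|$. This is the first claim.

Now let the singularities be isolated, and let $\pi$ be an isomorphism over
the smooth locus. For a singular point $x$, let $R_x$ be the free group
on the exceptional prime divisors over $x$, and let $N_x\subseteq B_1(Y)$ be
generated by the curves over $x$. Then $\Cl(X,x)=\Pic(Y,x)/R_x$, and by
Lemma~\ref{lem:klt} we have inclusions
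\[
R_x\ \subseteq\ \Pic(Y,x)\ \subseteq\ \Hom(N_x,\ZZ).
\]
Over $\QQ$, the group $\Pic(Y)$ is spanned by $\pi^*\Pic(X)$ and the $R_x$.
So an element of $N_x$ orthogonal to $R_x$ is numerically trivial, hence
zero. It follows that $R_x$ has finite index in $\Hom(N_x,\ZZ)$ and that the
sum $N:=\sum N_x$ is direct. The index is $d(x)$. In particular,
$|\Cl(X,x)|$ divides $d(x)$.

The localization sequence \cite[Ex.~10.3.4]{Fu} gives $B_1(X)=B_1(Y)/N$.
By Corollary~\ref{cor:smooth}, the map
\[
\Pic(Y)\ \to\ \textstyle\bigoplus_x\Hom(N_x,\ZZ)/R_x
\]
therefore has the cokernel $\Ext(B_1(X),\ZZ)$, of order $|B_1(X)^{\tors}|$.
Its image is the image of $\Cl(X)$ in $\bigoplus_x\Cl(X,x)$, of order
$\iota_{\Pic}(X)$. This proves the formula, and the last claim follows.
\end{proof}

\begin{example}
We check \eqref{eq:main} for $X=(\PP^1)^3/\{\pm1\}$ from
Example~\ref{ex:running}. By \cite{FS}, $B_1(X)$ is generated by the twelve
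edges of a cube. A face with pairs of opposite edges $e,e'$ and $f,f'$
gives the relations $e-e'=f-f'=f'-f$. So $B_1(X)$ has rank three, its
torsion is killed by $2$, and $B_1(X)/2$ has dimension $12-5=7$. Hence
$B_1(X)\cong\ZZ^3\oplus(\ZZ/2)^4$. We get $\iota_{\Pic}(X)=2^8/2^4=16$, the
number of affine functions on $\mathbb F_2^3$. As
$\Cl(X)^{\tors}\cong\ZZ/2$, formula \eqref{eq:springer} would give $128$.
\end{example}

Our last example shows that the bound on the complexity in
Theorem~\ref{thm:main} cannot be raised.

\begin{example}\label{ex:sharp}
Let $S$ be the del Pezzo surface with a single singular point $x$, of type
$D_8$, from \cite[Sec.~7]{Sp}. It has $\Cl(S)\cong\ZZ\oplus\ZZ/2$ and
$\iota_{\Pic}(S)=|\Cl(S,x)|=2$. Here $d(x)=4$, in accordance with
Theorem~\ref{thm:klt}. For $m\ge1$, the rational log terminal Fano variety
$X=S\times\PP^m$ has a torus action of complexity two. Its sheaf
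$\mathcal W/\DD$ is the constant sheaf $\ZZ/2$ on $\{x\}\times\PP^m$, and
$B_1(X)\cong\Cl(S)\oplus\ZZ$. So the right hand side of \eqref{eq:main} is
$1$, whereas $\iota_{\Pic}(X)=2$.
\end{example}

\end{document}
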